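# The post-Newtonian expansion of the Vlasov–Maxwell system to all orders and for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the expansion of the relativistic Vlasov–Maxwell system on $\mathbb R^3$ in powers of $1/c$ to every order. For smooth compactly supported particle data of any size, with suitably prepared fields, it holds on every bounded time interval. If the Newtonian charge density decays like $|t|^{-3}$, it holds uniformly for all time. In that case we also construct the global solutions without incoming radiation, expand their scattering states, and compute the total energy lost to dipole and quadrupole radiation.

## 1. Introduction

### Previous results

As $c\to\infty$, solutions of the Vlasov–Maxwell system converge on bounded time intervals to solutions of the Vlasov–Poisson system [AU, De, Sc1]. Schaeffer [Sc1] obtained the rate $c^{-1}$. Bauer and Kunze [BK] justified the Darwin approximation, with error $O(c^{-3})$.

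The highest order known to us on $\mathbb R^3$ is due to Bauer [B]. His approximation includes dipole radiation reaction and has error $O(c^{-4})$. It holds on a possibly short time interval, and for the fields only on bounded sets. He treats two problems:

- the Cauchy problem with adapted initial fields, which in general have infinite energy [B, Theorem 3.2];
- solutions without incoming radiation, whose global existence and $c$-uniform bounds are assumed [B, Assumption 3.3, Theorem 3.4].

Calogero [Ca] constructed solutions of the second kind for small data. The dipole formula of Bauer, Kunze, Rein and Rendall [BKRR] rests on a similar assumption, which they note can be checked for small data.

Higher orders have been studied in other settings. Han-Kwan, Nguyen and Rousset [HNR] use higher-order Darwin approximations on the torus, near homogeneous equilibria, for times polynomial in $c$. Miloshevich and Burby [MB] construct a formal slow manifold to all orders.

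Limits $c\to\infty$ on infinite time intervals are known for a linearised problem [Sm] and for short-range potentials [HP]. Hong and Pankavich [HP] state as an open problem the convergence of small-data Vlasov–Maxwell scattering states to those of Vlasov–Poisson.

At fixed $c$, see [Re1] for global existence near decaying solutions, [Bi, PB] for modified scattering, and the recent preprint [O] on large-data global regularity for one species. We do not use these fixed-$c$ results.

### What is new

1. The error $O(c^{-4})$ is improved to $O(c^{-N-1})$ for every $N$. This holds for any number of species, on any bounded time interval, and finite-energy data are allowed (Theorem 2).
2. For an open class of data, which includes large data, the expansion is uniform for all time (Theorems 1 and 2).
3. For that class and large $c$, the existence assumption of [B] is proved, and the field is approximated in all of space-time (Theorem 1).
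4. Scattering states converge and have expansions to every order. This answers the question of [HP] for smooth compactly supported particle data with prepared or retarded fields (Corollary 3).
5. The total energy lost by the matter is computed, including the order $c^{-5}$ loss when there is no dipole radiation (Corollary 4).

The series are asymptotic; convergence is not claimed. The statements on infinite intervals need the decay hypothesis (D) below, which is not known for all data.

## 2. Statements

Put $\varepsilon=1/c$, $\lambda=\langle t\rangle=\sqrt{1+t^2}$ and $L=1+\log\lambda$. Constants $C$ and exponents $a$ may change from line to line. They never depend on $t$ or $\varepsilon$.

### The equations

There are finitely many species, with charges $e_\alpha$, masses $m_\alpha>0$ and ratios $\kappa_\alpha=e_\alpha/m_\alpha$. We usually omit $\alpha$.

We use the density $f$ in position and *velocity*. It equals $m^3\gamma^5$ times the usual density at momentum $m\gamma v$, where $\gamma=(1-\varepsilon^2|v|^2)^{-1/2}$. This change of variables is smooth in $\varepsilon$, so on bounded time intervals expansions in the two sets of variables are equivalent.

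With $F=(E,B)$ and $J=(\rho,j)=\sum_\alpha e_\alpha\int(1,v)f_\alpha\,dv$, the Vlasov equation is
$$
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v\big(f\,M(\varepsilon,v)F\big)=0,\qquad
M(\varepsilon,v)F=\frac{\kappa}{\gamma}\big(E+\varepsilon v\times B-\varepsilon^2(v\cdot E)v\big).\tag{1}
$$
Maxwell's equations are
$$
\varepsilon\partial_tE=\operatorname{curl}B-4\pi\varepsilon j,\quad \varepsilon\partial_tB=-\operatorname{curl}E,\quad \operatorname{div}E=4\pi\rho,\quad\operatorname{div}B=0.\tag{2}
$$
If $\partial_t\rho+\operatorname{div}j=0$, their retarded solution is
$$
\mathcal R^\varepsilon J=\big(-\nabla U^\varepsilon\rho-\varepsilon^2\partial_tU^\varepsilon j,\ \varepsilon\operatorname{curl}U^\varepsilon j\big),\qquad
U^\varepsilon h=\int\frac{h(t-\varepsilon|x-y|,y)}{|x-y|}\,dy .
$$
We write $\mathcal C\rho=-\nabla(|x|^{-1}*\rho)$ for the Coulomb field.

### The hierarchy

The Taylor coefficients of $U^\varepsilon$ and $\mathcal R^\varepsilon$ are
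$$
U_kh=\frac{(-1)^k}{k!}\int|x-y|^{k-1}\partial_t^kh(t,y)\,dy,\qquad
\mathcal R_kJ=\big(-\nabla U_k\rho-\partial_tU_{k-2}j,\ \operatorname{curl}U_{k-1}j\big),
$$
with $U_k=0$ for $k<0$. Write $M=\sum\varepsilon^iM_i$ and define $f_k,J_k,F_k$ by
$$
\partial_tf_k+v\cdot\nabla_xf_k+\sum_{i+p+q=k}\operatorname{div}_v(f_qM_iF_p)=0,\qquad F_k=\sum_{i=0}^k\mathcal R_iJ_{k-i},\qquad f_k(0)=f_k^\circ.\tag{3}
$$
Set $f^{(N)}=\sum_{k\le N}\varepsilon^kf_k$, and define $J^{(N)}$ and $F^{(N)}$ likewise.

Order zero is the Vlasov–Poisson system, with $F_0=(\mathcal C\rho_0,0)$. It has a unique global smooth solution for nonnegative $C_c^\infty$ data [Pf, Sc2]; see also [BKRR, Proposition 1.2]. Each higher order is a linearised Vlasov–Poisson system with a known source. The electric part of $\mathcal R_3J$ is the radiation reaction field $\frac23\partial_t^3\int x\rho\,dx$.

### Hypotheses

**(H$_N$)** The data $f_\varepsilon^\circ\ge0$ and $f_k^\circ$ are smooth and supported in a fixed ball of $\mathbb R^6$, and $f^\circ_\varepsilon-\sum_{k\le N}\varepsilon^kf_k^\circ=O(\varepsilon^{N+1})$ in every $C^l$.

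A $c$-independent nonnegative $C_c^\infty$ momentum distribution satisfies (H$_N$) for all $N$, with $f_1^\circ=0$.

**(D)** The datum $f_0^\circ$ is *dispersive on $I$*, meaning that $\sup_{t\in I}\lambda^3\|\rho_0(t)\|_\infty<\infty$.

Condition (D) is automatic if $I$ is bounded. We show in Section 6 that on $I=\mathbb R$ or $[0,\infty)$ it is an open condition in $H^5$, among data supported in a given ball. Hence it holds on $\mathbb R$ for:

- small data;
- data near a neutral datum of any size (one with $\rho_0\equiv0$, such as $f^+=f^-$ in [B]);
- data near a spherically symmetric one-species datum of any size.

The last case uses [Pa, Theorem 1.1] and time reversal. That theorem gives $\|\rho_0(t)\|_\infty\le C(1+t)^{-3}$ for all nonnegative spherically symmetric $C^1_c$ data.

### Results

**Theorem 1 (no incoming radiation).** Assume (H$_N$) for all $N$, and (D) on $\mathbb R$. Given $l\ge6$ and $R\ge1$, there is $c_0$ such that for $c\ge c_0$ the system (1), $F=\mathcal R^\varepsilon J$ has a $C^l$ solution for all $t\in\mathbb R$ with $f(0)=f^\circ_\varepsilon$. Its velocity support is bounded uniformly in $t$ and $c$. For every $N\ge0$ and $|\beta|\le l$, with $\partial=\partial_{t,x}$ and $u=t-\varepsilon|x|$,
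$$
|f-f^{(N)}|\le C\varepsilon^{N+1}L^a,\qquad |\partial^\beta(J-J^{(N)})|\le C\varepsilon^{N+1}\lambda^{-3-|\beta|}\quad\text{everywhere},\tag{4}
$$
$$
|\partial^\beta(F-F^{(N)})|\le C\varepsilon^{N+1}\lambda^{-2-|\beta|}\quad\text{for }|x|\le R\lambda,\tag{5}
$$
$$
|\partial^\beta(F-\mathcal R^\varepsilon J^{(N)})|\le \frac{C\varepsilon^{N+1}}{\langle u\rangle^{1+|\beta|}(\langle u\rangle+|x|)}\quad\text{everywhere}.\tag{6}
$$
The solution has finite energy, and $f$ is bounded in $C^l$ on bounded time intervals uniformly in $c$.

For each $A$ and all $c\ge c_1(A)$, there is at most one classical solution with this datum such that $|v|\le A$ on its support and $|\partial^\beta J|\le A\lambda^{-3-|\beta|}$ for $|\beta|\le6$.

For the Cauchy problem let $I=[0,T]$ or $[0,\infty)$. Call the initial fields **$N$-prepared** if $F^\circ_\varepsilon=(\mathcal R^\varepsilon J^-)(0)+W(0)$, where:

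- $J^-$ is a smooth solution of the continuity equation on $t\le0$, supported in a fixed ball, and $\rho^-(0)$ is the charge density $\rho^\circ_\varepsilon$ of $f^\circ_\varepsilon$;
- $\|j^-(t)-j^{(N)}(t)\|_{H^s}\le C_s(\varepsilon+|t|)^N$ for $-1\le t\le0$ and all $s$;
- $W$ is a smooth vacuum Maxwell field with $|\partial_x^\beta W|\le C_{\beta,R}\,\varepsilon^{N+1}\lambda^{-2-|\beta|}$ for $t\in I$, $|x|\le R\lambda$, and all $\beta$ and $R$.

Here are two examples with $W=0$.

1. Let $j^-=\theta(t)j^{(N)}$, where $\theta=1$ near $0$ and $\theta=0$ for $t\le-1$. These data have finite energy.
2. Let $j^-=\sum_{k+i<N}\varepsilon^kt^i\partial_t^ij_k(0)/i!$. The Taylor series of the retarded integrals then terminate, and give $F^\circ_\varepsilon=F^{(N)}(0)+(\mathcal C(\rho_\varepsilon^\circ-\rho^{(N)}(0)),0)$.

The adapted data of [B] arise as in the second example, with $N=3$ and the currents used there. What remains in $W$ comes from Bauer's free $O(\varepsilon^4)$ terms and a constant field of size $O(\varepsilon^6)$. So his data are 3-prepared on $[0,T]$ whenever the free terms are bounded in all Sobolev norms. He needs fewer derivatives on these terms, and does not estimate derivatives of the error.

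**Theorem 2 (Cauchy problem).** Let $N\ge0$. Assume (H$_N$) and $N$-prepared fields. If $I=[0,\infty)$, assume also (D) on $I$. Given $l$ and $R$, for all large $c$ the classical solution of (1), (2) exists on $I$ and satisfies (4) and (5) there, with $\partial=\partial_x$.

**Corollary 3 (scattering states).** In Theorem 1, or in Theorem 2 with $I=[0,\infty)$ and $W=0$, the limits
$$
F_\infty(v)=\lim_{t\to\infty}t^2F(t,tv),\qquad f_\infty(y,v)=\lim_{t\to\infty}f\big(t,\,y+tv-\log t\;M(\varepsilon,v)F_\infty(v),\,v\big)
$$
exist for large $c$, uniformly in $y$ and in $v$ in a fixed ball containing the velocity support. They have expansions in $\varepsilon$ to order $N$ with uniform remainder $O(\varepsilon^{N+1})$. The leading terms are the corresponding limits for Vlasov–Poisson. If $N\ge1$ and $f_1^\circ=0$, then $f_\infty$ converges at the rate $c^{-2}$.

**Corollary 4 (energy loss).** In Theorem 1 let $f_1^\circ=0$. Put
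$$\mathcal K=\sum_\alpha m_\alpha c^2\iint(\gamma-1)f_\alpha,\qquad d=\int x\rho_0,\qquad Q=\int(3x\otimes x-|x|^2\mathrm{Id})\rho_0 .$$
Then
$$
\mathcal K(+\infty)-\mathcal K(-\infty)=-\frac{2}{3c^3}\int_{\mathbb R}|d''|^2dt+O(c^{-5}).
$$
If all $\kappa_\alpha$ are equal, then
$$
\mathcal K(+\infty)-\mathcal K(-\infty)=-\frac{1}{180c^5}\int_{\mathbb R}|Q'''|^2dt+O(c^{-6}).
$$

### Method

We solve a fixed-point problem for the field in the region $|x|\lesssim\lambda$. The Coulomb part of the map is a Volterra operator with integrable kernel, so it needs no smallness. The remaining part is $O(\varepsilon)$ and loses neither derivatives nor powers of $\log t$.

Our variables are a variant of the pseudo-conformal transform used in [FOPW]. The fact that an averaged density behaves better than the density itself is used in [IPWW, Pa]. The principle that a derivative can be regained because matter moves slower than light goes back to [GS]. Here we implement it with the scaling vector field.

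## 3. Transport estimates

Set
$$\xi=x/\lambda,\qquad w=\lambda v-\lambda'x,\qquad\text{so that}\quad v=\lambda'\xi+w/\lambda .$$
This change of variables preserves volume. Put $g(t,\xi,w)=f(t,x,v)$. For fields write $\tilde F(t,\xi)=\lambda^2F(t,\lambda\xi)$, and for sources write $\tilde J(t,\xi)=\lambda^3J(t,\lambda\xi)$.

Let $D=\lambda\partial_t$ at fixed $(\xi,w)$. Note that $D^i\lambda^{-1}=O(\lambda^{-1})$ and $D^{i+1}\lambda'=O(\lambda^{-2})$ for $i\ge0$. Since $\lambda''=\lambda^{-3}$, equation (1) becomes $\mathcal L_{\varepsilon,\tilde F}\,g=0$, where
$$
\mathcal L_{\varepsilon,Y}\,g=Dg+\lambda^{-1}\Omega g+\operatorname{div}_w(Kg),\qquad \Omega=w\cdot\nabla_\xi-\xi\cdot\nabla_w,\qquad K=M(\varepsilon,v)Y(t,\xi).
$$
The moments are
$$
\tilde\rho[g]=\sum e\int g\,dw,\qquad q[g]=\sum e\int wg\,dw,\qquad \tilde j[g]=\lambda'\xi\,\tilde\rho[g]+\lambda^{-1}q[g].
$$
If $\mathcal L_{\varepsilon,Y}h=b$ and $\int b\,dw=0$, then
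$$
D\tilde\rho[h]=-\lambda^{-1}\operatorname{div}q[h].\tag{7}
$$

Call a function **confined** if it is supported in $\{|\xi|\le A,\ |w|\le AL\}$ for a constant $A$. On this set $|v|\le2A$. For small $\varepsilon$ we may therefore cut off $M$ in $v$ and assume that all its derivatives are bounded.

Suppose $|Y|\le A_0$. Along characteristics, $|\dot v|\le CA_0\lambda^{-2}$ and $\dot w=\lambda^{-1}K-\lambda^{-2}\xi$. So on characteristics starting in the initial ball, $v$ and $\xi$ stay bounded and $|w|\le CL$. Thus, for small $\varepsilon$, solutions are confined, with a constant depending only on $A_0$ and the initial ball.

We write $\|\cdot\|_s$ for the $H^s$ norm in $\xi$ or in $(\xi,w)$, and put
$$
[\tilde j]_s=\|\tilde j\|_{s-1}+\|D\tilde j\|_{s-1}+\lambda^{-2}\|\tilde j\|_s .
$$
For $t<0$, the notations $[0,t]$ and $\int_0^t$ refer to $[t,0]$ with positive orientation.

**Lemma 5.** Let $s\ge4$ and $\sup_t\|Y\|_s\le A$, and let $\varepsilon$ be small. Let $h,b$ be confined, with $\mathcal L_{\varepsilon,Y}h=b$ and $\int b\,dw=0$. Fix $a_0\ge0$ and put
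$$\Theta(t)=\|h(0)\|_s+\sup_{[0,t]}L^{-a_0}\|b\|_s .$$
Then
$$
\|h\|_s+\|Dh\|_{s-1}+\lambda\|D\tilde J[h]\|_{s-1}\le CL^a\Theta,\tag{8}
$$
$$
\|\tilde\rho[h](t)\|_{s-1}\le C\|h(0)\|_s+C\int_0^t\lambda^{-3/2}\Theta\,d\tau,\qquad [\tilde j[h]]_s\le C\Theta.\tag{9}
$$

*Proof.* Take $t\ge0$; negative times are treated in the same way. By regularisation we may assume that everything is smooth. Put
$$\mathcal E=\sum_{|\beta|+|\nu|\le s}L^{-3|\beta|}\|\partial_\xi^\beta\partial_w^\nu h\|_{L^2}.$$
The weights decrease in time. Divide the equation by $\lambda$, apply $\partial_\xi^\beta\partial_w^\nu$, and make the $L^2$ estimate. Note that each $w$-derivative of $K$ gives a factor $\lambda^{-1}$.

The operator $\Omega$ is skew. Its commutators preserve the total order and change $|\beta|$ by one. They contribute at most $C\lambda^{-2}L^3\mathcal E$.

The commutators with $K\cdot\nabla_w$ are sums of terms
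$$\lambda^{-1}\,\partial_\xi^{\beta_1}\partial_w^{\nu_1}K\cdot\nabla_w\partial_\xi^{\beta-\beta_1}\partial_w^{\nu-\nu_1}h,\qquad(\beta_1,\nu_1)\ne0 .$$

- If $|\beta_1|\le s-2$, bound the $K$ factor in $L^\infty$. We gain $L^{-3}$ from the weights if $\beta_1\neq0$, and $\lambda^{-1}$ if $\nu_1\ne0$.
- If $|\beta_1|\ge s-1\ge3$, bound the $K$ factor in $L^2_\xi L^\infty_w$ and the $h$ factor in $L^\infty_\xi L^2_w$. The latter costs two $\xi$-derivatives. The total order on $h$ is then at most $s$, and its $\xi$-order is at most $|\beta|-1$. We again gain $L^{-3}$.

These terms therefore contribute at most $C\lambda^{-1}L^{-3}\mathcal E$.

The same splitting gives the product estimate $\|Yh\|_s\le C\|Y\|_s\|h\|_s$. Hence all terms containing $\operatorname{div}_wK$ contribute at most $C\lambda^{-2}\|h\|_s\le C\lambda^{-2}L^{3s}\mathcal E$. Altogether,
$$
\mathcal E'\le C(\lambda^{-1}L^{-3}+\lambda^{-2}L^{3s})\mathcal E+C\lambda^{-1}\|b\|_s .
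$$
The coefficient of $\mathcal E$ is integrable, and $\int_0^t\lambda^{-1}\le L$. This proves the bound for $h$. The equation then gives the bound for $Dh$.

Taking moments of a confined function costs only powers of $L$. So (7) and the formula for $\tilde j$ give the rest of (8). Integrate (7) and use $\lambda^{-2}L^a\le C\lambda^{-3/2}$ to get the first part of (9). The second part follows from the first, from (8), and from the formula for $\tilde j$. ∎

The point of (9) is that it contains no factor $L$.

## 4. Field estimates

Fix $R\ge1$ and assume $\varepsilon R\le1/10$. Let $\chi(\xi)$ be a cutoff with $0\le\chi\le1$, equal to $1$ for $|\xi|\le2R$ and supported in $|\xi|<3R$.

A **source** is a distributional solution $J$ of the continuity equation, supported in $|x|\le R\lambda(t)$, and continuous except that $j$ may jump at $t=0$. Elliptic regularity gives
$$
\|\chi\,\mathcal C\tilde\rho\|_s\le C\|\tilde\rho\|_{s-1}.\tag{10}
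$$

Let $|x|\le3R\lambda(t)$. A point $y$ that contributes to the retarded integral at $(t,x)$ satisfies $|x-y|\le4R\lambda(t)+\varepsilon R|x-y|$. Hence $|x-y|<r_t:=5R\lambda(t)$. In this region, $J$ therefore matters, and need be defined, only on the window
$$I_t=[t-\varepsilon r_t,\,t].$$
On $I_t$ we have $\frac12\lambda(t)\le\lambda\le\frac32\lambda(t)$. Also $0\notin I_t$ if $|t|\ge1$, and $I_t\subset[-5\varepsilon R,t]$ if $t\ge0$.

Let $S=t\partial_t+x\cdot\nabla_x$. The operators $\mathcal R^\varepsilon$ and $\mathcal C$ commute with dilations, so
$$
(S+2)\mathcal R^\varepsilon=\mathcal R^\varepsilon(S+3),\qquad (S+2)\,\mathcal C=\mathcal C\,(S+3).\tag{11}
$$
Direct computation gives
$$
\widetilde{(S+3)J}=\lambda'D\tilde J+\lambda^{-2}(\xi\cdot\nabla+3)\tilde J,\qquad
\widetilde{(S+2)F}=\lambda'D\tilde F+\lambda^{-2}(\xi\cdot\nabla+2)\tilde F.\tag{12}
$$

**Lemma 6.** In $|x|\le3R\lambda$, the field $G=\mathcal R^\varepsilon J-(\mathcal C\rho,0)$ depends only on $j$; we write $G=G[j]$. For $s\ge0$,
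$$
\|\tilde G(t)\|_{H^s(|\xi|<3R)}\le C\varepsilon\sup_{I_t}\|\tilde j\|_s.\tag{13}
$$
If $s\ge4$, $|t|\ge1$, $J$ is $C^1$ on $I_t$, and $\varepsilon\le\varepsilon_0(s,R)$, then
$$
\|\chi\tilde G(t)\|_s\le C\varepsilon\sup_{I_t}[\tilde j]_s.\tag{14}
$$

*Proof.* In this region, Kirchhoff's and Duhamel's formulas give
$$
U^\varepsilon h(t)=4\pi\int_0^{r_t}\frac{\sin r|\nabla|}{|\nabla|}h(t-\varepsilon r)\,dr,\qquad
\varepsilon\partial_tU^\varepsilon h(t)=4\pi\int_0^{r_t}\cos (r|\nabla|)\,h(t-\varepsilon r)\,dr .
$$
The Coulomb potential is given by the first formula with $\rho(t)$ in place of $h(t-\varepsilon r)$. Subtract it from $U^\varepsilon\rho$, insert
$$\rho(t-\varepsilon r)-\rho(t)=\varepsilon\int_0^r\operatorname{div}j(t-\varepsilon r')\,dr',$$
and exchange the integrals. Let $\mathbb P$ be the projection onto divergence-free fields. For $G=(E',B)$ we obtain
$$
\begin{aligned}
E'(t)&=-4\pi\varepsilon\int_0^{r_t}\big[\cos(r|\nabla|)\,\mathbb P+\cos(r_t|\nabla|)(1-\mathbb P)\big]j(t-\varepsilon r)\,dr,\\
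B(t)&=4\pi\varepsilon\int_0^{r_t}\sin(r|\nabla|)\,|\nabla|^{-1}\operatorname{curl}j(t-\varepsilon r)\,dr .
\end{aligned}\tag{15}
$$
All the Fourier multipliers here are bounded by $1$. Take $L^2$ norms of derivatives and rescale to get (13).

For (14), put $\eta=\sup_{I_t}[\tilde j]_s$. Apply (13) at level $s-1$ to $j$ and to $(S+3)j$. By (11) and (12), both $\tilde G$ and $\widetilde{SG}$ are bounded by $C\varepsilon\eta$ in $H^{s-1}(|\xi|<3R)$.

The fields $E'$ and $B$ are divergence free, and
$$
\operatorname{curl}E'=-\varepsilon\partial_tB,\qquad \operatorname{curl}B=\varepsilon\partial_tE'+4\pi\varepsilon\mathbb Pj,\qquad
\lambda^3(\partial_tG)(t,\lambda\xi)=\frac{\widetilde{SG}-\xi\cdot\nabla\tilde G}{\lambda'} .
$$
Here $|\lambda'|\ge2^{-1/2}$. Apply the div–curl estimate to $\chi\tilde G$ and commute $\chi$ with $\xi\cdot\nabla$. This gives
$$\|\chi\tilde G\|_s\le C\varepsilon\eta+C\varepsilon\|\chi\tilde G\|_s .$$
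The last norm is finite by (13), so it can be absorbed for small $\varepsilon$. ∎

**Lemma 7.**

(i) Suppose a source satisfies $|\partial^\beta J|\le\eta\lambda^{-3-|\beta|}$ on $\mathbb R^4$ for $|\beta|\le l+1$. Then, for $|\beta|\le l$,
$$|\partial^\beta\mathcal R^\varepsilon J|\le C\eta\,\langle u\rangle^{-1-|\beta|}(\langle u\rangle+|x|)^{-1}.$$

(ii) Suppose the same bounds hold on $I_t$ for $|\beta|\le l+N+2$. Then, for $|x|\le3R\lambda(t)$, $|\beta|\le l$ and $k\le N$,
$$
|\partial^\beta\mathcal R_kJ|\le C\eta\lambda^{-2-|\beta|},\qquad
\Big|\partial^\beta\Big(\mathcal R^\varepsilon J-\sum_{k\le N}\varepsilon^k\mathcal R_kJ\Big)\Big|\le C\eta\,\varepsilon^{N+1}\lambda^{-2-|\beta|}.
$$

*Proof.* All these operators commute with $\partial$.

(i) At a contributing point, $\tau=t-\varepsilon|x-y|$ satisfies $|\tau-u|\le\varepsilon|y|\le\lambda(\tau)/10$. Thus $\lambda(\tau)$ is comparable to $\langle u\rangle$, and $|y|\le2R\langle u\rangle$. Now use $\int_{|y|\le r}|x-y|^{-1}dy\le Cr^3/(r+|x|)$.

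(ii) Apply Taylor's formula in $\varepsilon$ under the integrals over $|x-y|\le r_t$. Each $\varepsilon$-derivative produces a factor $|x-y|\le5R\lambda$, and also a time derivative, which gains $\lambda^{-1}$. ∎

## 5. The coefficients

Say that $h$ is **polylogarithmic** if every derivative $D^i\partial^\beta_{\xi,w}h$ is $O(L^a)$, with $a$ depending on the derivative. Say that a function of $(t,\xi)$ is a **symbol** if all its derivatives $D^i\partial_\xi^\beta$ are bounded, uniformly in $t$ and locally uniformly in $\xi$. For a source, $\tilde J$ is a symbol exactly when $|\partial_{t,x}^\beta J|\le C_\beta\lambda^{-3-|\beta|}$ for all $\beta$.

**Lemma 8.** Assume (D) on an interval containing $0$. On that interval the hierarchy (3) has a unique smooth confined solution. The confinement constant does not depend on $k$. The functions $g_k$ and $\lambda D\tilde J_k$ are polylogarithmic, and $\tilde J_k$ and $\tilde F_k$ are symbols.

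*Proof.* **Order zero.** By (D) and conservation of mass, $\tilde\rho_0$ is bounded in $L^1\cap L^\infty$. So $\tilde E_0$ is bounded and $g_0$ is confined. For $\sigma$ supported in a fixed ball we use the standard estimate (see [Re2])
$$
\|\nabla\mathcal C\sigma\|_\infty\le C(1+\|\sigma\|_\infty)\log(e+\|\nabla\sigma\|_\infty).\tag{16}
$$
Put
$$Z_n(t)=\sup_{[0,t]}\sum_{|\beta|+|\nu|=n}L^{-3|\beta|}\|\partial_\xi^\beta\partial_w^\nu g_0\|_\infty .$$
Differentiate the equation and integrate along characteristics. The commutators are those of Lemma 5 with $K=\kappa\tilde E_0$, so
$$
Z_n(t)\le C+C\int_0^t\Big[\Big(\frac{L^3}{\lambda^2}+\frac{\|\nabla\tilde E_0\|_\infty}{\lambda L^3}\Big)Z_n+\frac{\|g_0\|_{C^{n-1}}}{\lambda}\sum_{i=2}^n\|\nabla^i\tilde E_0\|_\infty\Big]d\tau .
$$

For $n=1$, (16) gives $\|\nabla\tilde E_0\|_\infty\le CL\log(e+Z_1)$. Since $\lambda^{-1}L^{-2}$ is integrable, Osgood's inequality shows that $Z_1$ is bounded. Hence the coefficient of $Z_n$ above is integrable for every $n$.

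Let $n\ge2$ and suppose $\|g_0\|_{C^{n-1}}\le CL^a$. By (16), $\|\tilde E_0\|_{C^n}\le CL^a\log(e+Z_n)$. Gronwall's inequality gives $Z_n\le CL^a\log(e+Z_n)$, and so $Z_n\le CL^{a}$ with a larger $a$.

Thus all $(\xi,w)$-derivatives of $g_0$ are $O(L^a)$. Integrating (7) shows that all $\xi$-derivatives of $\tilde\rho_0$ are bounded.

For time derivatives, induct on $i$. Applying $D^i$ to the Vlasov equation shows that $D^{i+1}g_0=O(L^a)$. Applying it to (7) shows that $D^{i+1}\tilde\rho_0=O(L^a/\lambda)$. Both bounds hold with all derivatives in the other variables. The formulas for $\tilde j_0$ and $\tilde F_0$ give the remaining assertions.

**Order $k\ge1$.** The field $F_k-(\mathcal C\rho_k,0)$ is determined by lower orders, and its rescaling is a symbol by Lemma 7(ii). With $\mathcal L_0=\mathcal L_{0,\tilde F_0}$, the equation for $g_k$ is
$$
\mathcal L_0g_k=-\operatorname{div}_w(\kappa g_0\,\mathcal C\tilde\rho[g_k])+b_k .
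$$
Here $b_k$ is a known polylogarithmic $w$-divergence. By induction it is supported in the image of the initial ball under the Vlasov–Poisson flow.

Let $h_0$ solve $\mathcal L_0h_0=b_k$ with datum $f_k^\circ$. Let $h_{n+1}$ solve
$$\mathcal L_0h_{n+1}=-\operatorname{div}_w(\kappa g_0\,\mathcal C\tilde\rho[h_n]),\qquad h_{n+1}(0)=0 .$$
All $h_n$ have the same support property, so we may cut off the fields in $\xi$ and apply Lemma 5.

Fix $s\ge4$ and put $\sigma_n(t)=\sup_{[0,t]}\|\tilde\rho[h_n]\|_{s-1}$. By (9) and (10), $\sigma_0\le C$ and $\sigma_{n+1}(t)\le C\int_0^t\lambda^{-3/2}\sigma_n$. Hence $\sigma_n\le C^{n+1}/n!$.

By (8), the series $g_k=\sum h_n$ converges in every $H^s$, with $\|g_k\|_s\le CL^a$ and $\|\tilde\rho_k\|_{s-1}\le C$. The same Volterra inequality gives uniqueness. Time derivatives are estimated as at order zero. ∎

## 6. Proof of Theorems 1 and 2

For Theorem 1 put $I=\mathbb R$ and $W=0$. For Theorem 2 apply Lemma 8 on $[-1,0]\cup I$. Steps 1 and 2 below work for any $s\ge5$; for the theorems we take $s=l+6$.

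### The map

Put $Y_0=\chi\tilde F_0$. Let $\mathcal X$ be the set of continuous fields $Y$ on $I\times\mathbb R^3$, supported in $|\xi|\le3R$, with $\sup_I\|Y-Y_0\|_s\le1$.

These fields are bounded in $L^\infty$ independently of $R$. So the solutions $g[Y]$ of
$$\mathcal L_{\varepsilon,Y}g=0,\qquad g(0)=f_\varepsilon^\circ$$
are confined with a constant independent of $R$. Enlarge $R$ so that $|\xi|,|v|\le R$ on the supports of all $g[Y]$ and $g_k$, and so that $J^-$ is supported in $|x|\le R$.

Let $J[Y]$ be the source of $g[Y]$. In Theorem 2, extend it by $J^-$ for $t<0$. The charge density is continuous at $t=0$, so the extension is a source. Define
$$
\mathcal TY=\chi\big(\widetilde{\mathcal R^\varepsilon J[Y]}+\tilde W\big)=\chi\big((\mathcal C\tilde\rho[Y],0)+\tilde G[j[Y]]+\tilde W\big).
$$
This field is continuous by (15). Using (13) for $|t|\le1$ and (14) otherwise, we have for $n\in\{s-1,s\}$
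$$
\sup_I\|\chi\tilde G[j]\|_n\le C\varepsilon\sup_I[\tilde j]_n+C\varepsilon\sup_{[-5\varepsilon R,0)}\|\tilde j\|_n.\tag{17}
$$
The last term is present only in Theorem 2.

For a constant $\Lambda\ge1$ to be chosen, put
$$
\omega(t)=\exp\Big(-\Lambda\int_0^t\lambda^{-3/2}\Big),\qquad \omega_*=\inf\omega>0,\qquad \|Y\|_{n,\omega}=\sup_I\omega\|Y\|_n .
$$

### A comparison estimate

Let $Y\in\mathcal X$ and $n\in\{s-1,s\}$. Suppose $\hat g$ is confined and satisfies $\mathcal L_{\varepsilon,\hat Y}\hat g=b$, with $\int b\,dw=0$ and
$$
\|\hat g\|_{n+1}\le CL^a,\qquad\|b\|_n\le C\delta L^a,\qquad\|\hat g(0)-f^\circ_\varepsilon\|_n\le C\delta .
$$
Then $h=g[Y]-\hat g$ satisfies
$$
\mathcal L_{\varepsilon,Y}h=-b-\operatorname{div}_w\big(\hat g\,M(Y-\hat Y)\big).\tag{18}
$$
The derivative $\operatorname{div}_w$ does not act on $Y-\hat Y$. So Lemma 5 applies at level $n$, with
$$\Theta(t)\le C\delta+C\omega(t)^{-1}\|Y-\hat Y\|_{n,\omega}.$$
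Since $\int_0^t\lambda^{-3/2}\omega^{-1}\le(\Lambda\omega(t))^{-1}$, estimates (9) and (10) give
$$
\|\chi\,\mathcal C\tilde\rho[h]\|_{n,\omega}\le C\delta+\frac C\Lambda\|Y-\hat Y\|_{n,\omega},\qquad
\sup_I[\tilde j[h]]_n\le C\delta+\frac C{\omega_*}\|Y-\hat Y\|_{n,\omega}.\tag{19}
$$
The constants $C$ do not depend on $\Lambda$.

### Step 1: a bound in $H^s$

Lemma 5 gives $\|g[Y]\|_s\le CL^a$ and $[\tilde j[Y]]_s\le C$ on $I$. By (17) and preparedness, $\chi(\tilde G+\tilde W)=O(\varepsilon)$ in $H^s$. Apply (19) with $(\hat g,\hat Y)=(g_0,Y_0)$, $n=s$ and $\delta=\varepsilon$. We get
$$
\|\mathcal TY-Y_0\|_{s,\omega}\le C\Lambda^{-1}\|Y-Y_0\|_{s,\omega}+C\varepsilon .
$$

### Step 2: contraction in $H^{s-1}$

For $Y,Y'\in\mathcal X$, apply (19) with $(\hat g,\hat Y)=(g[Y'],Y')$, $n=s-1$ and $\delta=0$. In Theorem 2 the two currents agree for $t<0$. So (17) gives
$$
\|\mathcal TY-\mathcal TY'\|_{s-1,\omega}\le C(\Lambda^{-1}+\varepsilon/\omega_*)\|Y-Y'\|_{s-1,\omega}.
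$$

Choose first $\Lambda$ large and then $\varepsilon$ small. Then $\mathcal T$ maps
$$\mathcal B=\{Y\in\mathcal X:\|Y-Y_0\|_{s,\omega}\le\omega_*\}$$
into itself, and contracts $\|\cdot\|_{s-1,\omega}$ by a factor $\frac12$. The set $\mathcal B$ is complete in this metric, by weak lower semicontinuity of the $H^s$ norm. Let $Y$ be the fixed point.

Since $\chi=1$ on the support of $g=g[Y]$, the corresponding $f$ and the field $F=\mathcal R^\varepsilon J[Y]+W$ solve (1) and (2) on all of space. In Theorem 2, $F(0)=F_\varepsilon^\circ$.

Both $f$ and $F$ are continuous in time with values in $H^{s-1}_{\rm loc}$. For $F$ on a larger ball, use (15) with a larger upper limit. The equations trade each time derivative for one derivative in the other variables, so the solution is $C^{s-5}$. Uniqueness for the Cauchy problem is the standard consequence of the local energy inequality.

### Step 3: the error

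Put $Y^N=\chi\tilde F^{(N)}$. It lies in $\mathcal B$ for $\varepsilon\le\varepsilon_0(N)$. By (3), Lemma 8 and Taylor's formula for $M$, the residual $\mathcal L_{\varepsilon,Y^N}g^{(N)}$ is $\varepsilon^{N+1}$ times a confined polylogarithmic $w$-divergence.

With $h=g[Y^N]-g^{(N)}$ we have
$$
\mathcal TY^N-Y^N=\chi\Big((\mathcal C\tilde\rho[h],0)+\tilde G\big[j[Y^N]-j^{(N)}\big]+\big(\widetilde{\mathcal R^\varepsilon J^{(N)}}-\tilde F^{(N)}\big)+\tilde W\Big).
$$
Each of the four terms is $O(\varepsilon^{N+1})$ in $H^s$, uniformly on $I$:

- For the first two, use (17) and (19) with $Y=\hat Y=Y^N$ and $\delta=\varepsilon^{N+1}$. In Theorem 2 the last term of (17) is $O(\varepsilon^{N+1})$, because $j^--j^{(N)}=O(\varepsilon^N)$ on $[-5\varepsilon R,0)$.
- For the third, use Lemma 7(ii) and (3).
- For the fourth, use preparedness.

The contraction property now gives
$$\sup_I\|Y-Y^N\|_{s-1}\le C\varepsilon^{N+1}.$$
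Apply Lemma 5 to (18) for the fixed point $Y$, with $(\hat g,\hat Y)=(g^{(N)},Y^N)$. This yields
$$
L^{-a}\|g-g^{(N)}\|_{s-1}+\|\tilde J-\tilde J^{(N)}\|_{s-2}+\lambda L^{-a}\|D(\tilde J-\tilde J^{(N)})\|_{s-2}\le C\varepsilon^{N+1}.\tag{20}
$$
For $\varepsilon\ge\varepsilon_0(N)$ these bounds follow from Step 1 and Lemmas 5 and 8 after enlarging $C$. So in Theorem 1, $c_0$ does not depend on $N$.

Sobolev embedding gives (4) and (5) with $\partial=\partial_x$. This proves Theorem 2.

### Step 4: time derivatives and the far field in Theorem 1

Use Step 3 with $N'=N+s$ in place of $N$. Put
$$h=g-g^{(N')},\qquad \delta J=J-J^{(N')},\qquad \delta F=F-\mathcal R^\varepsilon J^{(N')} .$$
By Lemma 7(ii), $Y-Y^{N'}=\delta\tilde F+O(\varepsilon^{N'+1})$ on $|\xi|\le2R$, with all derivatives. Maxwell's equations give
$$
D\,\delta\tilde F=\lambda'(2+\xi\cdot\nabla)\delta\tilde F+\varepsilon^{-1}(\operatorname{curl}\delta\tilde B,-\operatorname{curl}\delta\tilde E)-4\pi(\delta\tilde j,0).
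$$
In this equation, in (18) and in (7), each application of $D$ costs at most one derivative and one factor $\varepsilon^{-1}$. By induction on $i\le s-5$, the quantities
$$D^i\delta\tilde F\ \ (\text{on }|\xi|\le2R),\qquad D^i\delta\tilde J,\qquad L^{-a}D^ih$$
are $O(\varepsilon^{N'+1-i})$ in $C^{s-5-i}$.

This proves (4) and (5) for all space-time derivatives of order at most $l+1$. It also gives the local $C^l$ bound for $f$.

Lemma 7(i), applied to $J-J^{(N)}$, gives (6). Applied to $J$, it gives $|F|\le C\langle u\rangle^{-1}(\langle u\rangle+|x|)^{-1}$, so the energy is finite.

### Step 5: uniqueness in Theorem 1

Two solutions in the stated class are supported in $|\xi|\le R$ for some $R=R(A)$. By Lemma 7(i), their fields $\chi\tilde F$ are bounded in $H^5$ by a constant depending on $A$. Both solutions are therefore confined, and both fields are fixed points of $\mathcal T$.

The estimate in Step 2, with $s=5$, uses only these bounds. Choosing $\Lambda$ and then $\varepsilon$ in terms of $A$ shows that the solutions coincide. ∎

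### Openness of (D)

Repeat Steps 1 and 2 with $s=5$, $\varepsilon=0$ and $G=W=0$. Replace $f^\circ_\varepsilon$ by a datum supported in the initial ball and within $\delta$ of $f_0^\circ$ in $H^5$. The term $C\varepsilon$ in Step 1 becomes $C\delta$. For small $\delta$, the fixed point is the Vlasov–Poisson solution with that datum. Its $\tilde\rho$ is bounded by (9), which is (D). ∎

## 7. Proofs of the corollaries

### Proof of Corollary 3

Call a family of functions *expandable with weight $\vartheta(t)$* if it has the form $\sum_{k\le N}\varepsilon^kz_k+\varepsilon^{N+1}z_\varepsilon$, where the $z_k$ do not depend on $\varepsilon$ and all of $z_k,z_\varepsilon$ are $O(\vartheta)$. We require the same bounds for sufficiently many derivatives in the variables other than $t$. We take $s$ large in terms of $N$ to provide them. Weights multiply under products.

By Lemma 8 and Step 3:

- $Y$ and $\tilde J$ are expandable with weight $1$;
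- $g$ is expandable with weight $L^a$;
- $D\tilde J$ is expandable with weight $L^a/\lambda$.

By (12), $\widetilde{(S+3)J}$ is expandable with weight $L^a/\lambda$.

For $t\ge1$ and $|x|\le3R\lambda$ we have $(S+2)F=\mathcal R^\varepsilon(S+3)J$. Apply Lemma 7(ii) to the coefficients, and (10) and (13) to the remainder. These estimates involve only the window $I_t$, on which the weight varies by a bounded factor. Using (12) again, $\partial_tY$ is expandable with weight $L^a/\lambda^2$.

So $Y$ has a limit $Y_\infty$, expandable with weight $1$, and $Y-Y_\infty$ is expandable with weight $L^a/\lambda$. For $|v|\le R$ we have $F_\infty(v)=Y_\infty(v)$.

Put $K_\infty(v)=M(\varepsilon,v)Y_\infty(v)$ and $\varphi(t,y,v)=f(t,y+tv-K_\infty\log t,v)$. Since $\nabla_v=\lambda\nabla_w$ and $\nabla_x=\lambda^{-1}\nabla_\xi-\lambda'\nabla_w$, equation (1) gives
$$
\partial_t\varphi=-\lambda^{-1}(K-K_\infty)\cdot\nabla_wg-\lambda^{-1}g\operatorname{div}_wK-(t\lambda)^{-1}K_\infty\cdot\nabla_\xi g .
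$$
Here $K-K_\infty=M\,(Y(t,\xi)-Y_\infty(v))$, and $v-\xi=O(L/\lambda)$ on confined sets. Also $\operatorname{div}_wK$ carries a factor $\lambda^{-1}$. So the right side, as a function of $(\xi,w)$, is expandable with weight $L^a/\lambda^2$.

It is evaluated at
$$\xi=(y+tv-K_\infty\log t)/\lambda,\qquad w=v/\lambda-\lambda'(y-K_\infty\log t).$$
This point depends on $\varepsilon$ only through $K_\infty\log t$. By Taylor's formula, the substitution costs only $N+1$ derivatives and a power of $L$. Hence $\partial_t\varphi$ has an expansion in the supremum norm with an integrable weight. Integrating over $[1,\infty)$ gives the limit $f_\infty$ and its expansion. The coefficient of order zero is the same construction for $(f_0,F_0)$.

Finally, $U_1\rho_0=0$ and $B_0=0$, so the equation for $f_1$ is homogeneous. If $f_1^\circ=0$, then $f_1=0$ and $E_1=0$. The first-order coefficients of $K_\infty$ and $\varphi$ then vanish. ∎

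### Proof of Corollary 4

We have $\mathcal K'=\int j\cdot E\,dx=O(\lambda^{-2})$, so the limits exist. By (4), (6) and Lemma 7(ii), we may replace $J$ by $J^{(5)}$ and $F$ by $\sum_{k\le5}\varepsilon^k\mathcal R_kJ^{(5)}$. The error in $\mathcal K'$ is $O(\varepsilon^6\lambda^{-2})$.

Write $(\rho,j)=J^{(5)}$ and
$$\langle\phi,\psi\rangle_k=\int_{\mathbb R}\iint|x-y|^{k-1}\phi(t,x)\cdot\psi(t,y)\,dx\,dy\,dt .$$
The continuity equation gives
$$
\mathcal K(+\infty)-\mathcal K(-\infty)=-\sum_{k\le5}(-\varepsilon)^k\Big(\frac{\langle\rho',\partial_t^k\rho\rangle_k}{k!}+\frac{\langle j,\partial_t^{k-1}j\rangle_{k-2}}{(k-2)!}\Big)+O(\varepsilon^6),
$$
where the second term is absent for $k<2$.

We may integrate by parts in time, because the symbol bounds make all boundary terms $O(\lambda^{-1})$. For even $k$ the total number of time derivatives is odd, so the term vanishes by symmetry of the pairing. The term $k=1$ vanishes by conservation of charge.

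Put $d_\varepsilon=\int x\rho$, so that $d_\varepsilon'=\int j$. The coefficient of $\varepsilon^3$ is
$$
-\tfrac16\langle\rho'',\rho''\rangle_3-\langle j',j'\rangle_1=\big(\tfrac13-1\big)\int|d_\varepsilon''|^2dt .
$$
Since $f_1=0$, we have $d_\varepsilon''=d''+O(\varepsilon^2/\lambda)$. This proves the first formula.

Now let all $\kappa_\alpha$ equal $\kappa$. Then
$$d''=\kappa\int\rho_0E_0=0,\qquad \frac{d}{dt}\int x\times j_0=\kappa\int\rho_0\,x\times E_0=0 .$$
So the term $k=3$ is $O(\varepsilon^7)$. Up to $O(\varepsilon^2)$, the coefficient of $\varepsilon^5$ is
$$\tfrac1{120}\langle\rho_0''',\rho_0'''\rangle_5+\tfrac16\langle j_0'',j_0''\rangle_3 .$$
Put $P=\int x\otimes x\,\rho_0$. The integrals $\int\rho_0'''$, $\int x\rho_0'''$ and $\int j_0''$ vanish, and $\int x\otimes j_0''=\frac12P'''$. Expanding $|x-y|^4$ and $|x-y|^2$, the coefficient becomes
$$
\int\Big(\frac{4|P'''|^2+2(\operatorname{tr}P''')^2}{120}-\frac{|P'''|^2}{12}\Big)dt=-\frac1{180}\int|Q'''|^2dt .\qquad∎
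$$
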